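\documentclass[letterpaper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{theorem}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}
\setlist[enumerate]{itemsep=3pt,topsep=3pt,leftmargin=2.4em,label={\rm(\roman*)}}

\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\LCT}{LCT}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\newcommand{\ta}{\widetilde\alpha}
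\newcommand{\tb}{\widetilde b}
\newcommand{\one}{\mathbf 1}
\newcommand{\bA}{\mathbb A}
\newcommand{\bN}{\mathbb N}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sO}{\mathscr O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fm}{\mathfrak m}

\begin{document}

\title{Log canonical thresholds below the minimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Z$ be a local complete intersection of codimension $r$, with rational
singularities, in a smooth complex variety $X$. We prove that the log canonical
thresholds in $X$ and in $Z$ of a subscheme of $Z$ differ by exactly $r$, as long as
the first does not exceed the minimal exponent of $Z$. A weighted form of this
equality bounds minimal exponents from above by log canonical thresholds of ideals
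generated by products. For hypersurfaces this answers two questions of Musta\c t\u a.
The main tool is a criterion, in terms of the LCT-polytope of $h_1,\dots,h_p$, for the
function $\sum z_ih_i$ to attain its minimal exponent away from prescribed coordinate
hyperplanes.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{sec:intro}

The log canonical threshold $\lct(X,W)$ of a subscheme $W$ of a smooth complex variety
$X$ is defined by discrepancies, and it has two other fundamental descriptions.
\begin{enumerate}
\item\label{it:jets} By \cite{Mus02b} it is determined by $\dim X$ and the dimensions
  of the jet schemes of $W$. In particular, $\dim X-\lct(X,W)$ depends only on the
  scheme $W$.
\item\label{it:root} By \cite{Lic89}, \cite{Kol97} and \cite{BMS06}, its negative is
  the largest root of the Bernstein--Sato polynomial of the ideal of $W$.
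\end{enumerate}

Each of these has been taken further. Jet schemes led to inversion of adjunction for
a normal local complete intersection $Z\subset X$ of codimension $r$
\cite{EMY03}, \cite{EM04}. When $Z$ has rational singularities and $P\in W\subset Z$,
it gives
\[
  \lct_P(X,W)\ \geq\ r+\lct_P(Z,W).
\]
This inequality is often strict, so that \ref{it:jets} fails on $Z$. On the side of
\ref{it:root}, Saito \cite{Sai93} refined the threshold of a hypersurface to its
\emph{minimal exponent} $\ta_P(Z)$, and Chen, Dirks, Musta\c t\u a and Olano
\cite{CDMO24} extended this invariant to local complete intersections. It is greater
than $r$ exactly when $Z$ has rational singularities at $P$, and it is infinite exactly
when $Z$ is smooth at $P$.

Our first result says that the minimal exponent measures the range in which the
inequality above is an equality.

\begin{theorem}\label{thm:adj}
  Let $Z$ be a local complete intersection of pure codimension $r\geq1$ in a smooth
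  complex variety $X$, and assume that $Z$ has rational singularities. Let
  $W\subset Z$ be a nowhere dense closed subscheme and $P\in W$. If one of the numbers
  $\lct_P(X,W)$ and $r+\lct_P(Z,W)$ is at most $\ta_P(Z)$, then
  \[
    \lct_P(X,W)=r+\lct_P(Z,W).
  \]
\end{theorem}

The singularities of $Z$ need not be isolated, and $W$ need not be reduced or a local
complete intersection. The bound $\ta_P(Z)$ cannot be raised,
cf.~\ref{ssec:sharp}.

\subsection{Jet schemes and higher Du Bois singularities}
By Theorem~\ref{thm:adj}, the description \ref{it:jets} survives on varieties with
higher Du Bois singularities, for subschemes of small codimension. We write $J_m(W)$
for the $m$-th jet scheme of $W$.

\begin{corollary}\label{cor:jets}
  Let $Z$ be a local complete intersection variety with $k$-Du Bois singularities,
  where $k\geq1$, and let $W\subsetneq Z$ be a nonempty closed subscheme. If
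  $\lct(Z,W)\leq k$, in particular if $\codim_ZW\leq k$, then
  \[
    \lct(Z,W)=\dim Z-\sup_{m\geq0}\frac{\dim J_m(W)}{m+1}.
  \]
\end{corollary}

\subsection{Upper bounds for minimal exponents}
Log resolutions give lower bounds for minimal exponents \cite[Corollary~D]{MP20}, but
few upper bounds are known. At a singular point $P$ of multiplicity $d$ one has
$\ta_P(f)\leq(\dim X)/d$ \cite[Theorem~E]{MP20}, and there is a weighted version of
this \cite[Proposition~2.1]{CDM25}. Let $\fm_P$ be the ideal of $P$. Musta\c t\u a
recently proved that if $f\in\fm_P\fa$ with $\fa\subseteq\fm_P$, then
$\ta_P(f)\leq\lct_P(\fa)$ \cite[Theorem~3.8]{Mus26}. He asked whether the stronger
inequality
\[
  \ta_P(f)\leq\lct_P(\fm_P\fa)
\]
holds \cite[Question~1.2]{Mus26}, and whether, for $\fa$ cosupported at $P$, it even
holds for all $f$ in the integral closure $\overline{\fm_P\fa}$
\cite[Question~3.6]{Mus26}. He verified this for monomial ideals
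\cite[Example~3.10]{Mus26}. Some hypothesis on the shape of the ideal is necessary:
$f$ lies in the ideal $(f)$, whose threshold is at most $1$.

We answer both questions positively. All that is needed of the ideal is that it have
reducible generators, and the codimension may be arbitrary.

\begin{theorem}\label{thm:upper}
  Let $Z$ be a local complete intersection subscheme of pure codimension $r\geq1$ in a
  smooth complex variety $X$, and let $P\in Z$. Let
  \[
    \fd=(a_1b_1,\dots,a_qb_q)\subset\sO_{X,P},\qquad a_j,b_j\in\fm_P.
  \]
  If the ideal of $Z$ at $P$ is contained in the integral closure $\overline{\fd}$,
  then $\ta_P(Z)\leq\lct_P(\fd)$.
\end{theorem}

\begin{corollary}\label{cor:hyp}
  Let $\fa,\fb\subseteq\fm_P$ be nonzero ideals of $\sO_{X,P}$ and let
  $0\neq f\in\sO_{X,P}$.
  \begin{enumerate}
  \item\label{it:c1} If $f\in\overline{\fa\fb}$, then $\ta_P(f)\leq\lct_P(\fa\fb)$.
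  \item\label{it:c2} If $f$ is a general linear combination of a system of generators
    of $\fa\fb$, then $\ta_P(f)=\lct_P(\fa\fb)$.
  \item\label{it:c3} If $f\in\fm_P^2$ and $x_1,\dots,x_n$ are algebraic coordinates
    centered at $P$, then
    \[
      \ta_P(f)\leq\lct_P\Big(x_1\frac{\partial f}{\partial x_1},\dots,
      x_n\frac{\partial f}{\partial x_n}\Big).
    \]
  \end{enumerate}
\end{corollary}

\begin{remark}
  Musta\c t\u a's questions are the case $\fb=\fm_P$ of \ref{it:c1}. They were motivated
  by a question of Kim \cite{Kim21}, who asked whether
  $\ta_P(f)\leq\lct_P(\fm_PJ_f)$, where $J_f$ is the Jacobian ideal. The ideal in
  \ref{it:c3} is contained in $\fm_PJ_f$, so \ref{it:c3} implies this inequality, and it
  can be strictly stronger. For $f=x^2+y^3$ it gives the exact value $5/6$, while
  $\lct_0(\fm_0J_f)=1$.
\end{remark}

\subsection{Polytopes and roots of Bernstein--Sato polynomials}
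Both theorems follow from one statement, Theorem~\ref{thm:polytope}, about the
LCT-polytope of the equations $f_1,\dots,f_r$ of $Z$ together with further functions
$g_1,\dots,g_m$. Consider a linear form giving weight $1$ to each $f_i$ and positive
rational weight at most $1$ to each $g_j$. If its maximum on the polytope is at most
$\ta_P(Z)$, then that maximum is attained at a point where every $f_i$ has
coefficient~$1$.

The link with minimal exponents is Musta\c t\u a's theorem \cite{Mus22} that the log
canonical threshold of an ideal $(h_1,\dots,h_p)$ is the minimal exponent of
$\sum z_ih_i$. As in his proof of \cite[Theorem~3.8]{Mus26}, we apply the restriction
theorem to this function. That proof restricts at a point with $z=0$, where the
minimal exponent is always attained. We have to restrict at a point where some of the
$z_i$ are nonzero, and Theorem~\ref{thm:root} says when the minimal exponent is still
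attained at such a point. Its proof is a several-variable form of the integration by
parts argument of Lichtin and Koll\'ar \cite[Theorem~10.6]{Kol97}.

\subsection{Sharpness}\label{ssec:sharp}
Let $Z=\{xy=z^2\}\subset X=\bA^3$, so that $\ta_0(Z)=3/2$, and let
$W_k=Z\cap\{x=y^k\}$ with $k\geq2$. The ideal of $W_k$ in $X$ is
$(x-y^k,z^2-y^{k+1})$. Under the quotient map $\bA^2\to Z$, which is \'etale in
codimension one, $W_k$ pulls back to the curve $a^2=b^{2k}$. Hence
\[
  \lct_0(X,W_k)=\frac32+\frac1{k+1}\ >\ \frac32+\frac1{2k}=1+\lct_0(Z,W_k).
\]
So the equality in Theorem~\ref{thm:adj} fails arbitrarily close to $\ta_0(Z)$.

More generally, let $Z\subset\bA^n$ be the cone over a smooth hypersurface of degree
$d$, where $2\leq d<n$, and let $W$ be defined by $\fm_0^{d-1}$. Then $\ta_0(Z)=n/d$,
and the two numbers in Theorem~\ref{thm:adj} are $n/(d-1)$ and $(n-1)/(d-1)$. Both
tend to $n/d$ when $d$ grows and $n/d$ is fixed. We do not know whether the bound is
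sharp for every individual $Z$.

\section{Preliminary definitions and notation}\label{sec:prelim}

Throughout, $X$ is a smooth irreducible complex variety and $P\in X$ is a closed
point. For a vector $\lambda$ with nonnegative entries, $|\lambda|$ is the sum of the
entries, and $\one$ is the vector $(1,\dots,1)$ of the appropriate length.

\subsection{LCT-polytopes}
By a \emph{valuation at $P$} we mean $v=\ord_E$, where $E$ is a prime divisor over $X$
whose center contains $P$. Its log discrepancy is denoted by $A(v)$. For a nonzero
ideal $\fa$ vanishing at $P$, the threshold $\lct_P(\fa)$ is the minimum of
$A(v)/v(\fa)$ over the valuations at $P$. If $\fa=(h_1,\dots,h_p)$, it is also the
supremum of the numbers $\gamma$ for which $(\sum|h_i|^2)^{-\gamma}$ is integrable near
$P$. See \cite[Chapter~9]{Laz04}.

\begin{definition}[\cite{LM11}]
  Let $h=(h_1,\dots,h_p)$ be nonzero regular functions vanishing at $P$. Their
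  \emph{LCT-polytope} is
  \[
    \LCT_P(h)=\Big\{\lambda\in\bR_{\geq0}^p\ \Big|\ \sum_i\lambda_iv(h_i)\leq A(v)
    \text{ for all valuations $v$ at $P$}\Big\}.
  \]
\end{definition}

In other words, $\lambda\in\LCT_P(h)$ if and only if the pair
$(X,\prod h_i^{\lambda_i})$ is log canonical near $P$. It is enough to test the divisors
on one log resolution. Therefore $\LCT_P(h)$ is a compact rational polytope, it is
contained in $[0,1]^p$, and there is a single neighborhood of $P$ on which all of these
pairs are log canonical.

\begin{fact}\label{fact:sum}
  We have $\lct_P(h_1,\dots,h_p)=\max\{\,|\lambda| : \lambda\in\LCT_P(h)\}$.
\end{fact}

This follows from the summation formula for multiplier ideals
\cite{Mus02a}, \cite{Tak06}, \cite{JM08},
\[
  \sJ\big((h_1,\dots,h_p)^\gamma\big)=\sum_{|\lambda|=\gamma}
  \sJ\big(h_1^{\lambda_1}\cdots h_p^{\lambda_p}\big),
\]
because a sum of ideals in a local ring is the unit ideal only if one of the summands
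is. We also use inversion of adjunction, in the following form.

\begin{fact}[\cite{EM04}]\label{fact:ioa}
  Let $Z\subset X$ be a normal local complete intersection of codimension $r$, with
  ideal $\sI_Z$, and let $P\in Z$. Let $\fb$ be an ideal that does not vanish
  identically on $Z$ near $P$, and let $t\geq0$. Then $(Z,(\fb\sO_Z)^t)$ is log
  canonical near $P$ if and only if $(X,\sI_Z^{\,r}\fb^t)$ is.
\end{fact}

\subsection{Minimal exponents}
Let $f$ be a regular function on $X$ that is neither zero nor invertible. Its
Bernstein--Sato polynomial $b_f(s)$ is the monic polynomial of least degree for which
$b_f(s)f^s\in\mathscr D_X[s]f^{s+1}$. It is divisible by $s+1$, and its roots are
negative rational numbers \cite{Kas76}. We put $\tb_f(s)=b_f(s)/(s+1)$.

\begin{definition}\label{def:minexp}
  The \emph{minimal exponent} $\ta(f)$ is the negative of the largest root of $\tb_f$.
  It is $\infty$ if $\tb_f=1$, which happens exactly when $f$ defines a smooth
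  hypersurface. If $Z\subset X$ is defined by a regular sequence $f_1,\dots,f_r$, then
  \[
    \ta(Z)=\ta\Big(\big(y_1f_1+\dots+y_rf_r\big)\big|_{X\times(\bA^r\setminus\{0\})}\Big).
  \]
  By \cite[Theorem~1.1]{CDMO24} this agrees with the definition given there in terms
  of the $V$-filtration. The local invariants $\ta_P(f)$ and $\ta_P(Z)$ are the values
  of these on all sufficiently small neighborhoods of $P$.
\end{definition}

The number $\ta(f)$ is the minimum of the $\ta_P(f)$ over the zeros $P$ of $f$. We need
the following properties.

\begin{fact}\label{fact:minexp}
  Let $Z\subset X$ be a local complete intersection of pure codimension $r$.
  \begin{enumerate}
  \item\label{it:lct} For $P\in Z$ we have $\lct_P(\sI_Z)=\min\{\ta_P(Z),r\}$. Moreover,
    $Z$ has rational singularities if and only if $\ta_P(Z)>r$ for all $P\in Z$, and it
    has $k$-Du Bois singularities if and only if $\ta_P(Z)\geq r+k$ for all $P\in Z$
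    \cite{CDMO24}, \cite{MP22}.
  \item\label{it:res} (Restriction.) If $H\subset X$ is a smooth subvariety through a
    zero $P$ of $f$ and $f|_H\neq0$, then $\ta_P(f|_H)\leq\ta_P(f)$
    \cite[Theorem~E(1)]{MP20}.
  \item\label{it:ts} (Thom--Sebastiani.) For functions $f$ and $f'$ in separate
    variables, vanishing at $P$ and $P'$, we have
    $\ta_{(P,P')}(f+f')=\ta_P(f)+\ta_{P'}(f')$ \cite{Sai94}.
  \item\label{it:mus} If $h_1,\dots,h_p$ generate a nonzero proper ideal $\fh$ on $X$,
    then the minimal exponent of $\sum z_ih_i$ on $X\times\bA^p$ is $\lct(\fh)$
    \cite[Corollary~1.2]{Mus22}.
  \end{enumerate}
\end{fact}

\section{Bernstein--Sato roots away from coordinate hyperplanes}\label{sec:root}

In this section we refine one half of Fact~\ref{fact:minexp}\ref{it:mus}. The
hyperplane $z_i=0$ cannot always be removed: $z_1x$ is smooth where $z_1\neq0$. The next
theorem shows that it can be removed when $h_i$ has coefficient less than $1$ at a
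point of the polytope that computes the threshold.

\begin{theorem}\label{thm:root}
  Let $Y$ be a smooth affine variety, $O\in Y$ a point, and $h_1,\dots,h_p$ nonzero
  regular functions vanishing at $O$. Put $\gamma=\lct_O(h_1,\dots,h_p)$. Let
  $\lambda\in\LCT_O(h)$ satisfy $|\lambda|=\gamma$, and let $I$ be a set of indices with
  $\lambda_i<1$ for all $i\in I$. Set
  \[
    F=\sum_{i=1}^pz_ih_i\qquad\text{and}\qquad
    U=\{z_i\neq0\text{ for all }i\in I\}\subseteq Y\times\bA^p.
  \]
  Then $-\gamma$ is a root of $\tb_{F|_U}$. In particular, $\ta(F|_U)\leq\gamma$.
\end{theorem}

We keep this notation for the rest of the section and write $\tb=\tb_{F|_U}$ and
$\theta_i=z_i\partial_{z_i}$. The first step turns the functional equation of $F^s$ into
one for $e^F$. It is an exponential form of the expansion in powers of $z$ used in
\cite{Mus22}.

\begin{lemma}\label{lem:exp}
  There are $L\in\bN$ and finitely many algebraic differential operators $R_{B,C}$ on
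  $Y$, indexed by pairs $B,C\in\bN^p$ with $|B|-|C|=-1$, such that
  \begin{equation}\label{eq:exp}
    q(\theta_1,\dots,\theta_p)\,e^F=\sum_{B,C}R_{B,C}\big(z^Bh^Ce^F\big),
  \end{equation}
  where
  \[
    q(s_1,\dots,s_p)=\tb(s_1+\dots+s_p)\prod_{i\in I}\prod_{j=1}^L(s_i+j).
  \]
\end{lemma}

\begin{proof}
  Put $z_I=\prod_{i\in I}z_i$. Since $U$ is affine, the functional equation of $F|_U$
  holds with a global operator. After clearing denominators we get $L\in\bN$ and
  $D(s)=\sum_jD_js^j$, with differential operators $D_j$ on $Y\times\bA^p$, such that
  \[
    z_I^L\,(s+1)\,\tb(s)\,F^s=D(s)F^{s+1}.
  \]
  Specializing $s$ to the integers $k\geq-1$ gives
  \begin{equation}\label{eq:k}
    D(-1)\cdot1=0,\qquad
    z_I^L\,\tb(k)\,\frac{F^k}{k!}=D(k)\,\frac{F^{k+1}}{(k+1)!}\quad\text{for }k\geq0.
  \end{equation}
  Grade functions and operators by their degree in $z$, so that $\partial_{z_i}$ has
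  degree $-1$. As $F$ is homogeneous of degree $1$, the identities \eqref{eq:k} remain
  true when each $D_j$ is replaced by its component of degree $L\cdot\#I-1$. We make
  this replacement.

  Let $\Theta=\sum_i\theta_i$ and $D'=\sum_jD_j\,(\Theta-1)^j$. Then
  $D'F^{k+1}=D(k)F^{k+1}$ for all $k\geq-1$, so the sum of the identities \eqref{eq:k} is
  \[
    z_I^L\,\tb(\Theta)\,e^F=D'e^F.
  \]
  Now apply $\prod_{i\in I}\partial_{z_i}^L$. Since
  $\partial_{z_i}^Lz_i^L=(\theta_i+1)\cdots(\theta_i+L)$, the left side becomes
  $q(\theta)e^F$. The operator on the right side becomes homogeneous of degree $-1$, so
  it is a finite sum of terms $R_{B,C}\,z^B\partial_z^C$ with $|B|-|C|=-1$. Finally,
  $\partial_z^Ce^F=h^Ce^F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:root}]
  For a holomorphic function $\Psi$ on $Y\times\bA^p$, define a function on
  $Y\times\bR^p$ by
  \[
    \Psi^\flat(x,t)=\Psi\big(x,-e^{t_1}\overline{h_1(x)},\dots,
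    -e^{t_p}\overline{h_p(x)}\big).
  \]
  Then $(\theta_i\Psi)^\flat=\partial_{t_i}\Psi^\flat$. Holomorphic vector fields on $Y$
  annihilate the $\overline{h_i}$, so we also have $(R\Psi)^\flat=R(\Psi^\flat)$ for every
  holomorphic differential operator $R$ on $Y$. With $\tau_i=e^{t_i}|h_i|^2$ we have
  \begin{equation}\label{eq:flat}
    (e^F)^\flat=e^{-\sum\tau_i},\qquad
    \big|(z^Bh^Ce^F)^\flat\big|
    =e^{(B-C)\cdot t/2}\prod_i\tau_i^{(B_i+C_i)/2}e^{-\tau_i}.
  \end{equation}

  Fix a compact neighborhood $K$ of $O$, in the classical topology, along which
  $(Y,\prod h_i^{\lambda_i})$ is log canonical, and a smooth volume form $dV$ on $Y$. For
  $0<\varepsilon<1$ the function $\prod|h_i|^{-2(1-\varepsilon)\lambda_i}$ is integrable
  on $K$. For fixed $a,\beta\geq0$ the function $\tau^{a+\beta}e^{-\tau}$ is bounded on
  $\tau>0$. Taking $a=(1-\varepsilon)\lambda_i$ for each $i$, we find that for every
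  $\beta\in\bR_{\geq0}^p$ there is a constant $\Gamma_{\beta,\varepsilon}$ with
  \begin{equation}\label{eq:bound}
    \int_K\prod_i\tau_i^{\beta_i}e^{-\tau_i}\,dV\ \leq\
    \Gamma_{\beta,\varepsilon}\,e^{-(1-\varepsilon)\lambda\cdot t}
    \qquad\text{for all }t\in\bR^p.
  \end{equation}

  Choose a smooth function $\varphi\geq0$, supported in $K$, with $\varphi(O)>0$, and
  set
  \[
    G(t)=\int_Ye^{-\sum\tau_i}\,\varphi\,dV,\qquad H(t)=e^{\lambda\cdot t}G(t).
  \]
  Every $t$-derivative of $e^{-\sum\tau_i}$ is a polynomial in the $\tau_i$ times
  $e^{-\sum\tau_i}$. So by \eqref{eq:bound}, the function $H$ is subexponential in the
  sense of Definition~\ref{def:growth}.

  Next apply $\flat$ to \eqref{eq:exp} and integrate against $\varphi\,dV$. Integration
  by parts moves the operators $R_{B,C}$ onto $\varphi\,dV$, which gives smooth
  top-degree forms that are supported in $K$ and independent of $t$. By
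  \eqref{eq:flat} and \eqref{eq:bound} there are constants $\Gamma_\varepsilon$ with
  \begin{equation}\label{eq:decay}
    \big|q(\partial_t-\lambda)H(t)\big|=e^{\lambda\cdot t}\big|q(\partial_t)G(t)\big|
    \ \leq\ \Gamma_\varepsilon\sum_{B,C}e^{(B-C)\cdot t/2+\varepsilon\lambda\cdot t}.
  \end{equation}
  At $t=\sigma\one+\eta$, each exponent on the right is
  $-\sigma/2+\varepsilon\gamma\sigma+O(\|\eta\|)$, because $|B|-|C|=-1$. Taking
  $\varepsilon$ small, we see that $q(\partial_t-\lambda)H$ decays along the diagonal,
  again in the sense of Definition~\ref{def:growth}.

  Suppose that $-\gamma$ is not a root of $\tb$. The operator $q(\partial_t-\lambda)$ is
  a product of factors
  \[
    \partial_{t_i}+(j-\lambda_i)\quad(i\in I,\ 1\leq j\leq L)
    \qquad\text{and}\qquad
    \partial_{t_1}+\dots+\partial_{t_p}-(\gamma+\rho),
  \]
  where $\rho$ runs over the roots of $\tb$, with multiplicity. All of the constant
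  terms are real and nonzero. For the factors of the first kind, this is the hypothesis
  $\lambda_i<1$. By Lemma~\ref{lem:ode}, $H$ itself decays along the diagonal. Thus
  there is $\delta>0$ with
  \[
    G(\sigma\one)=O\big(e^{-(\gamma+\delta)\sigma}\big)\qquad\text{as }\sigma\to+\infty.
  \]
  Since $G$ is bounded, $\int_\bR e^{\gamma'\sigma}G(\sigma\one)\,d\sigma$ is finite for
  $\gamma'=\gamma+\delta/2$. By Tonelli's theorem, this integral is a positive constant
  times
  \[
    \int_Y\Big(\sum_i|h_i|^2\Big)^{-\gamma'}\varphi\,dV.
  \]
  This contradicts $\gamma'>\lct_O(h_1,\dots,h_p)$.
\end{proof}

\section{Adjunction with weights}\label{sec:adj}

We now prove the statement on polytopes announced in the introduction, and deduce
Theorem~\ref{thm:adj} from it.

\begin{notation}\label{not:polytope}
  Let $Z\subset X$ be defined near $P\in Z$ by a regular sequence $f_1,\dots,f_r$, and
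  assume that $\ta_P(Z)>r$. Let $g_1,\dots,g_m$, with $m\geq1$, be nonzero functions
  vanishing at $P$. We write the points of
  \[
    \Pi=\LCT_P(f_1,\dots,f_r,g_1,\dots,g_m)
  \]
  as $(c,\lambda)\in\bR^r\times\bR^m$. For $w\in\bR_{>0}^m$ put
  \[
    \Lambda(w)=\max_{(c,\lambda)\in\Pi}\big(|c|+w\cdot\lambda\big),\qquad
    \Lambda_Z(w)=\max_{(\one,\lambda)\in\Pi}\big(r+w\cdot\lambda\big).
  \]
  Since $\lct_P(\sI_Z)=r$, Fact~\ref{fact:sum} shows that $(\one,0)\in\Pi$. So
  $\Lambda_Z(w)$ is defined, and clearly $\Lambda_Z(w)\leq\Lambda(w)$.
\end{notation}

\begin{theorem}\label{thm:polytope}
  In the setting of Notation~\ref{not:polytope}, let $w\in(0,1]^m$ be rational. If
  $\Lambda_Z(w)\leq\ta_P(Z)$, then $\Lambda(w)=\Lambda_Z(w)$.
\end{theorem}

The main step concerns truncations of $\Pi$. For $\ell\geq0$, let $\Lambda_\ell(w)$ be
the maximum of $|c|+w\cdot\lambda$ on
$\Pi_\ell=\{(c,\lambda)\in\Pi:|\lambda|\leq\ell\}$.

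\begin{proposition}\label{prop:trunc}
  Let $w\in(0,1]^m$ and $\ell>0$ be rational, and assume that
  $\Lambda_\ell(w)<\Lambda(w)$. If $\Lambda_\ell(w)$ is attained at a point
  $(c^*,\lambda^*)\in\Pi_\ell$ with $c^*\neq\one$, then $\ta_P(Z)\leq\Lambda_\ell(w)$.
\end{proposition}

\begin{proof}
  We may assume that $c_1^*<1$. After shrinking $X$, we may also assume that $X$ is
  affine, that $Z$ is defined by the $f_i$, that $\ta(Z)=\ta_P(Z)$, and that
  $(X,\prod f_i^{c_i}\prod g_j^{\lambda_j})$ is log canonical for all
  $(c,\lambda)\in\Pi$.

  Choose $N\geq2$ such that the numbers $n_j=N(1-w_j)$ are integers. Put $M=Nm$, and
  write $\ell=M'/e$ with positive integers $M'$ and $e$. Let
  $Y=X\times\bA^M\times\bA^{M'}$, with coordinates $u_k$ and $u'_l$ on the last two
  factors, and let $O=(P,0,0)$. Let $h$ be the family of functions
  \begin{equation}\label{eq:h}
    f_i,\qquad u_k^N,\qquad g_j\,u_k^{n_j}(u'_l)^e,
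  \end{equation}
  where all the indices run over their full ranges, and let $\fh$ be the ideal that
  they generate. The variables $u_k$ will account for the weights, and the variables
  $u'_l$ for the truncation.

  \begin{claim}\label{claim:lct}
    Put $\gamma=\Lambda_\ell(w)+M/N$.
    \begin{enumerate}
    \item\label{it:cl1} We have $\lct_O(\fh)=\gamma$. This value is the sum of the
      coordinates of a point of $\LCT_O(h)$ at which $f_1$ and all the $u_k^N$ have
      coefficient less than~$1$.
    \item\label{it:cl2} On the open set $Y'=\{u'\neq0\}$ we have
      $\lct(\fh|_{Y'})>\gamma$.
    \end{enumerate}
  \end{claim}

  \begin{proof}[Proof of Claim~\ref{claim:lct}]
    Give the functions \eqref{eq:h} nonnegative coefficients $c_i$, $\nu_k$ and
    $\lambda_{jkl}$, and put $\lambda_j=\sum_{k,l}\lambda_{jkl}$. The resulting divisor is
    the sum of a divisor pulled back from $X$ and multiples of coordinate hyperplanes.
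    So the coefficients lie in $\LCT_O(h)$ if and only if
    \[
      (c,\lambda)\in\Pi,\qquad
      N\nu_k+\sum_{j,l}n_j\lambda_{jkl}\leq1\ \text{ for all }k,\qquad
      e\sum_{j,k}\lambda_{jkl}\leq1\ \text{ for all }l.
    \]
    Summing the last condition over $l$ gives $|\lambda|\leq\ell$. Summing the middle one
    over $k$ gives $|\nu|+|\lambda|\leq M/N+w\cdot\lambda$. Hence the sum of all the
    coefficients is at most $\gamma$.

    Conversely, given $(c,\lambda)\in\Pi$, put
    \[
      \lambda_{jkl}=\frac{\lambda_j}{MM'},\qquad
      \nu_k=\frac1N\Big(1-\frac1M\sum_jn_j\lambda_j\Big).
    \]
    Since $\lambda_j\leq1$ and $n_j\leq N$, we have $0\leq\nu_k\leq1/N<1$. The sum of all
    the coefficients is $|c|+w\cdot\lambda+M/N$. The first two conditions above hold, and
    the third holds if $|\lambda|\leq\ell$. Taking $(c,\lambda)=(c^*,\lambda^*)$ and using
    Fact~\ref{fact:sum} proves \ref{it:cl1}.

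    For \ref{it:cl2}, take $(c,\lambda)\in\Pi$ with $|c|+w\cdot\lambda=\Lambda(w)$, and
    define $\nu_k$ by the same formula. On $Y'$ the ideal $\fh$ contains the functions
    $f_i$, $u_k^N$ and $g_ju_k^{n_j}$. With the coefficients $c_i$, $\nu_k$ and
    $\lambda_j/M$, these define a pair that is log canonical on all of $Y$. Therefore
    $\lct(\fh|_{Y'})\geq\Lambda(w)+M/N>\gamma$.
  \end{proof}

  Consider the function
  \[
    F=\sum_iy_if_i+\sum_kz_ku_k^N+\sum_{j,k,l}z_{jkl}\,g_j\,u_k^{n_j}(u'_l)^e.
  \]
  By Claim~\ref{claim:lct}\ref{it:cl1} and Theorem~\ref{thm:root}, there is a zero $Q$
  of $F$, at which $y_1$ and all the $z_k$ are nonzero, such that
  $\ta_Q(F)\leq\gamma$. By Claim~\ref{claim:lct}\ref{it:cl2} and
  Fact~\ref{fact:minexp}\ref{it:mus}, the point $Q$ does not lie over $Y'$. That is,
  $u'(Q)=0$. Moreover, $Q$ is a singular point of the hypersurface $F=0$.
  Differentiating with respect to $y_i$ and $z_k$ shows that all the $f_i$ and $u_k$
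  vanish at $Q$.

  Now restrict $F$ to the smooth subvariety through $Q$ on which $u'=0$ and all the
  $z_k$ and $z_{jkl}$ are constant. The restriction is
  \[
    \sum_iy_if_i+\sum_kz_k(Q)\,u_k^N.
  \]
  The two sums involve separate variables. The first has minimal exponent at least
  $\ta(Z)$ at $Q$, by Definition~\ref{def:minexp}, because $y_1(Q)\neq0$. The second has
  minimal exponent $M/N$, because $N\geq2$ and all the $z_k(Q)$ are nonzero. By
  Fact~\ref{fact:minexp}\ref{it:res} and \ref{it:ts},
  \[
    \ta_P(Z)+\frac MN\ \leq\ \ta_Q(F)\ \leq\ \gamma=\Lambda_\ell(w)+\frac MN.\qedhere
  \]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:polytope}}
Write $\ta=\ta_P(Z)$. We first prove the conclusion under the stronger assumption
$\Lambda(w)\leq\ta$.

Among the points of $\Pi$ at which $\Lambda(w)$ is attained, choose one,
$(c^0,\lambda^0)$, for which $\ell_0=|\lambda^0|$ is smallest. If $\ell_0=0$, then
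$\Lambda(w)=|c^0|\leq r\leq\Lambda_Z(w)$, and we are done. Otherwise, let
$\ell\in(0,\ell_0)$ be rational. By the choice of $\ell_0$ we have
$\Lambda_\ell(w)<\Lambda(w)\leq\ta$. Proposition~\ref{prop:trunc} shows that
$\Lambda_\ell(w)$ can only be attained at points with $c=\one$. Since
$(c^0,(\ell/\ell_0)\lambda^0)\in\Pi_\ell$, we obtain
\[
  \Lambda_Z(w)\ \geq\ \Lambda_\ell(w)\ \geq\ |c^0|+\frac{\ell}{\ell_0}\,w\cdot\lambda^0.
\]
Letting $\ell$ tend to $\ell_0$ gives $\Lambda_Z(w)\geq\Lambda(w)$.

It remains to show that $\Lambda(w)>\ta$ implies $\Lambda_Z(w)>\ta$. In this case $\ta$
is finite, hence rational. Let $\vartheta$ be the minimum of
$(\ta-|c|)/(w\cdot\lambda)$ over the vertices $(c,\lambda)$ of $\Pi$ with $\lambda\neq0$.
Since $|c|\leq r<\ta<\Lambda(w)$, the number $\vartheta$ is rational, it lies in
$(0,1)$, and $\Lambda(\vartheta w)=\ta$. By the case already proved, there is
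$(\one,\lambda)\in\Pi$ with $r+\vartheta w\cdot\lambda=\ta$. Then $\lambda\neq0$, so
$\Lambda_Z(w)\geq r+w\cdot\lambda>\ta$. \qed

\subsection{Proof of Theorem~\ref{thm:adj} and Corollary~\ref{cor:jets}}
As $Z$ has rational singularities, it is normal and $\ta_P(Z)>r$. Near $P$, write the
ideal of $W$ in $X$ as $\fb=(f_1,\dots,f_r,g_1,\dots,g_m)$, with the $f_i$ and $g_j$ as
in Notation~\ref{not:polytope}. We claim that
\begin{equation}\label{eq:chain}
  \Lambda_Z(\one)\ \leq\ r+\lct_P(Z,W)\ \leq\ \lct_P(X,W)\ =\ \Lambda(\one).
\end{equation}
If $(\one,\lambda)\in\Pi$, then $(X,\sI_Z^{\,r}\fb^{|\lambda|})$ is log canonical near
$P$, so $|\lambda|\leq\lct_P(Z,W)$ by Fact~\ref{fact:ioa}. This is the first inequality.
For $t=\lct_P(Z,W)$, the same fact shows that $(X,\sI_Z^{\,r}\fb^t)$ is log canonical
near $P$. Then so is $(X,\fb^{r+t})$, because $\sI_Z\subseteq\fb$. This is the second
inequality. The equality is Fact~\ref{fact:sum}.

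Under the hypothesis of Theorem~\ref{thm:adj}, \eqref{eq:chain} gives
$\Lambda_Z(\one)\leq\ta_P(Z)$. By Theorem~\ref{thm:polytope}, all the terms of
\eqref{eq:chain} are then equal. This proves Theorem~\ref{thm:adj}.

For Corollary~\ref{cor:jets}, cover $Z$ by finitely many affine open sets, and embed
each of them in an affine space $X$, with codimension $r\geq1$. For $P\in W$ put
$t_P=\lct_P(X,W)-r$. By the jet formula on smooth varieties \cite{Mus02b}, $t_P$ does not
depend on the embedding, and
\[
  \min_{P\in W}t_P=\dim Z-\sup_{m\geq0}\frac{\dim J_m(W)}{m+1}.
\]
By Fact~\ref{fact:minexp}\ref{it:lct} we have $\ta_P(Z)\geq r+k>r$. So
$t_P\geq\lct_P(Z,W)$ for all $P\in W$ by \eqref{eq:chain}. In particular, the term $m=0$
shows that $\lct(Z,W)\leq\codim_ZW$. Finally, if $\lct(Z,W)\leq k$, then
Theorem~\ref{thm:adj} gives $t_P=\lct(Z,W)$ at any point $P$ where $\lct_P(Z,W)$ is
smallest. \qed

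\section{Minimal exponents and ideals generated by products}\label{sec:upper}

When the equations of $Z$ are integral over an ideal generated by products, the
factors can be given weights strictly less than $1$. We then have room to increase all
the weights, and doing so separates $\Lambda$ from $\Lambda_Z$.

\subsection{Proof of Theorem~\ref{thm:upper}}
We may assume that all the $a_j$ and $b_j$ are nonzero. Let $f_1,\dots,f_r$ be a
regular sequence defining $Z$ near $P$, and write $\ta=\ta_P(Z)$. The hypothesis gives
$v(f_i)\geq v(\fd)$ for every valuation $v$ at $P$. Suppose that $\lct_P(\fd)<\ta$. Then
\[
  \min\{\ta,r\}=\lct_P(\sI_Z)\leq\lct_P(\fd)<\ta,
\]
so $\ta>r$, as required in Notation~\ref{not:polytope}.

We have $\lct_P(\fd+\fm_P^k)\leq\lct_P(\fd)+(\dim X)/k$ by \cite{Mus02b}, and this is less
than $\ta$ for large $k$. A valuation $v_0$ that computes the threshold on the left has
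center $\{P\}$ and satisfies
\[
  A(v_0)<\ta\cdot v_0(\fd).
\]
Let $(g_1,\dots,g_{2q})=(a_1,\dots,a_q,b_1,\dots,b_q)$, with the weights
\[
  w_j=\frac{v_0(a_j)}{v_0(a_jb_j)},\qquad w_{q+j}=\frac{v_0(b_j)}{v_0(a_jb_j)}
  \qquad(1\leq j\leq q).
\]
These are rational numbers in the open interval $(0,1)$, because $v_0$ is positive on
$\fm_P$. For a valuation $v$ at $P$, put $\mu(v)=\min_jv(g_j)/w_j$. Since
$w_j+w_{q+j}=1$, we have
\[
  v(f_i)\geq v(\fd)\geq\mu(v)\quad\text{for all $i$ and $v$},\qquad\text{and}\qquad
  \mu(v_0)=v_0(\fd).
\]
Let $\kappa$ be the infimum of $A(v)/\mu(v)$ over the valuations at $P$ with $\mu(v)>0$.
Then $\kappa<\ta$.

For $(c,\lambda)\in\Pi$ and every valuation $v$ at $P$, we have
\[
  A(v)\ \geq\ \sum_ic_iv(f_i)+\sum_j\lambda_jv(g_j)\ \geq\
  \big(|c|+w\cdot\lambda\big)\,\mu(v).
\]
Hence $|c|+w\cdot\lambda\leq\kappa$ on $\Pi$. This bound is attained at a point with
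$c=0$. Indeed, choose a positive integer $d$ such that all the $d/w_j$ are integers.
The ideal generated by the $g_j^{d/w_j}$ has threshold $\kappa/d$ at $P$. By
Fact~\ref{fact:sum}, the LCT-polytope of these generators contains a point $\xi$ with
$|\xi|=\kappa/d$. For $\lambda_j=d\,\xi_j/w_j$, we get $(0,\lambda)\in\Pi$ and
$w\cdot\lambda=\kappa$.

Now choose a rational number $s>1$ with $s\kappa\leq\ta$ and $sw_j\leq1$ for all $j$. On
$\Pi$ we have
\[
  |c|+sw\cdot\lambda\ \leq\ s\kappa-(s-1)|c|.
\]
Therefore
\[
  \Lambda_Z(sw)\ \leq\ s\kappa-(s-1)r\ <\ s\kappa\ =\ \Lambda(sw)\ \leq\ \ta.
\]
This contradicts Theorem~\ref{thm:polytope}. \qed

\subsection{Proof of Corollary~\ref{cor:hyp}}
The ideal $\fa\fb$ is generated by products of two elements of $\fm_P$, so \ref{it:c1}
is a special case of Theorem~\ref{thm:upper}, with $r=1$.

A general linear combination $f$ of generators of a nonzero ideal
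$\fd\subseteq\fm_P$ always satisfies $\ta_P(f)\geq\lct_P(\fd)$, by
\cite[Proposition~3.1]{CKM}; see also \cite[Remark~3.9]{Mus26}. Together with
\ref{it:c1}, this proves \ref{it:c2}.

For \ref{it:c3}, let $\fd$ be the ideal generated by the
$x_i\,\partial f/\partial x_i$. Both factors of each generator lie in $\fm_P$, because
$f\in\fm_P^2$. Along an arc $x(t)$ through $P$ we have
\[
  t\frac{d}{dt}f(x(t))=\sum_it\,x_i'(t)\,\frac{\partial f}{\partial x_i}(x(t)).
\]
The operator $t\,d/dt$ preserves the order of a power series without constant term.
So the order of $f$ along the arc is at least that of $\fd$, and $f\in\overline{\fd}$ by
the valuative criterion for integral dependence. Theorem~\ref{thm:upper} now applies.
\qed

\section{Appendix: Decay along the diagonal}\label{sec:appendix}

Here we prove the elementary lemma used in Section~\ref{sec:root}.

\begin{definition}\label{def:growth}
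  Let $H$ be a smooth function on $\bR^p$. We call $H$ \emph{subexponential} if $H$ and
  each of its partial derivatives, of any order, are $O(e^{\varepsilon\|t\|})$ for every
  $\varepsilon>0$. We say that $H$ \emph{decays along the diagonal} if there are
  $\delta,\Gamma>0$ such that
  \[
    |H(\sigma\one+\eta)|\leq\Gamma e^{-\delta\sigma}\qquad
    \text{whenever $\sigma\geq0$ and $\|\eta\|\leq\delta\sigma$}.
  \]
\end{definition}

\begin{lemma}\label{lem:ode}
  Let $D$ be a finite product of operators $\partial_\xi+a$, where $\partial_\xi$ is the
  derivative along a nonzero vector $\xi\in\bR^p$ and $a$ is a nonzero real number. If
  $H$ is subexponential and $DH$ decays along the diagonal, then $H$ decays along the
  diagonal.
\end{lemma}

\begin{proof}
  These operators preserve the class of subexponential functions, so by induction we
  may assume that $D=\partial_\xi+a$. After multiplying $D$ by a nonzero real number, we
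  may also assume that $\|\xi\|=1$ and $a>0$. Integrating the derivative of
  $\rho\mapsto e^{-a\rho}H(t-\rho\xi)$ over $[0,T]$ gives
  \[
    H(t)=e^{-aT}H(t-T\xi)+\int_0^Te^{-a\rho}\,(DH)(t-\rho\xi)\,d\rho.
  \]
  Let $\delta$ and $\Gamma$ be the constants for $DH$. Take $t=\sigma\one+\eta$ with
  $\|\eta\|\leq\delta\sigma/2$, and $T=\delta\sigma/2$. Then
  $\|\eta-\rho\xi\|\leq\delta\sigma$ for $0\leq\rho\leq T$, so the integral is at most
  $(\Gamma/a)e^{-\delta\sigma}$ in absolute value. Since
  $\|t-T\xi\|\leq(\sqrt p+\delta)\sigma$ and $H$ is subexponential, the first term is
  $O(e^{-a\delta\sigma/4})$. So $H$ decays along the diagonal, with
  $\min\{\delta/2,\,a\delta/4\}$ in place of $\delta$.
\end{proof}

\end{document}
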